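\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Qbar{\overline{\Q}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\PSL{\operatorname{PSL}}
\def\cor{\operatorname{cor}}
\def\ov{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The smallest surjective prime over a number field]{An effective bound on the smallest surjective prime of an elliptic curve over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

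\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$. For $K=\Q$, Genao, Mayle, and Rouse showed that the $\ell$-adic Galois representation of $E$ is surjective for some prime $\ell\le 7$. For general $K$, Larson and Vaintrob gave a bound that is independent of $E$ but ineffective. We prove an effective bound over every number field. It depends only on the degree of $K$ and the $2$-rank of its class group. We also show that an effective form of Vojta's conjecture removes the dependence on the class group.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $\ell$ be a prime. The Galois action on $E[\ell]$ and on the $\ell$-adic Tate module gives representations
\[
\rho_{E,\ell}\colon \Gal(\Qbar/K)\longrightarrow \GL_2(\F_\ell),\qquad
\rho_{E,\ell^\infty}\colon \Gal(\Qbar/K)\longrightarrow \GL_2(\Z_\ell).
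\]
We call $\ell$ \emph{surjective} for $E$ when $\rho_{E,\ell^\infty}$ is onto. We call $E$ \emph{non-CM} when it has no complex multiplication over $\Qbar$.

\begin{theorem}[Serre \cite{Serre72}]
All but finitely many primes are surjective for a non-CM elliptic curve $E/K$.
\end{theorem}

Serre's uniformity question asks for a bound on the last nonsurjective prime that does not depend on $E$. We study the first surjective prime instead. Genao, Mayle, and Rouse \cite{GMR} proved that it is at most $7$ when $K=\Q$, and at most $5$ apart from six $j$-invariants. They did so by determining the rational points on a finite list of modular curves. For general $K$, Larson and Vaintrob \cite[Lemma 22]{LV} had bounded this prime in terms of $K$, ineffectively, by means of Faltings's theorem. One can replace Faltings's theorem by the results of Frey \cite{Frey} and Abramovich \cite{Abr} to get a bound in terms of $[K:\Q]$, but this is ineffective too. The effective bounds of \cite{MW,LV} grow with the height or the conductor of $E$.

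Our main result is a bound that is both effective and independent of $E$, over every number field. Write $r(K)=\dim_{\F_2}\mathrm{Cl}(K)/2\,\mathrm{Cl}(K)$.

\begin{theorem}\label{T:main}
There is an effectively computable function $C(d,r,b)$ of integers $d,b\geq 1$ and $r\ge 0$ with the following property. If $K$ is a number field with $[K:\Q]\le d$ and $r(K)\le r$, then every non-CM elliptic curve $E/K$ has a surjective prime $\ell$ with
\[ b<\ell\le C(d,r,b). \]
In particular, the smallest surjective prime for $E$ is at most $C(d,r,1)$.
\end{theorem}

Theorem \ref{T:main} is unconditional. With $b=\max(53,|\Delta_K|)$, it makes \cite[Lemma 22]{LV} effective. That lemma is the one ineffective step in Larson and Vaintrob's proof, under GRH, that the largest nonsurjective prime is $O_K(1+\log N_E)$, where $N_E$ is the norm of the conductor. We do not attempt to give $C(d,r,b)$ numerically, and for $K=\Q$ the bound of \cite{GMR} is already optimal.

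\begin{example}
By genus theory, $r(K)\le 1$ for $K=\Q(\sqrt{\pm p})$ with $p$ prime. So the single number $C(2,1,1)$ bounds the smallest surjective prime over all these fields, although their discriminants are unbounded. On the other hand, the dependence on $d$ is necessary. Over $\Q(\sqrt{-1},\sqrt{\ell}:\ell\le x)$ no prime $\ell\le x$ is surjective, because $\det\rho_{E,\ell^\infty}$ is not onto.
\end{example}

One would like an effective bound in terms of the degree alone. We have not proved this unconditionally, but we can reduce it to a standard conjecture. For an algebraic point $P$, let $\delta(P)=\log|\Delta_{\Q(P)}|/[\Q(P):\Q]$.

\begin{theorem}\label{T:cond}
Assume the following effective form of Vojta's conjecture: given a smooth projective curve $X/\Q$, a height $h_\omega$ for its canonical class, $D\ge1$, and $\epsilon>0$, one can compute $c$ such that $h_\omega(P)\le(1+\epsilon)\delta(P)+c$ for all points $P$ of degree at most $D$. Then the effective bound in Theorem \ref{T:main} can be taken independent of $r$.
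\end{theorem}

According to \cite{Ann}, two proofs of effective forms of Vojta's conjecture for points of bounded degree were announced in December 2026. We have not examined them, and Theorem \ref{T:main} does not use them. Applied directly, such an inequality gives a bound that depends on $\Delta_K$. Neither of our two bounds does.

We prove Theorem \ref{T:main} by bounding effectively the heights of the points that $E$ defines on certain modular curves. The hard case is that of the nonsplit Cartan curves, whose Jacobians are not expected to have quotients of rank $0$. Like Dogra and Le Fourn \cite{DLF}, we use the quotients of rank one over the Hecke algebra that a Heegner point $z$ provides. In each of them, the trace to $\Q$ of any other point $P$ is proportional to $z$. We show that this is incompatible with a version of Vojta's inequality \cite{Vojta91} for the pair $(z,P)$.

Vojta's inequality normally requires two points of large height, which is why it is ineffective. Here the known point $z$ will do, because we work on a curve with a large group $G$ of automorphisms and the auxiliary section must vanish at all the points $(\sigma z,\sigma P)$ with $\sigma\in G$. The use of an anchor and of a group action is modeled on Bombieri's Thue--Siegel principle \cite{Bom82,Bom93}. We construct the section with Yuan's arithmetic Siu inequality, following Yuan and Yu--Yuan--Zhou; see \cite{YYZ}. A separate argument shows that the trace of $P$ is not too small.

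Section \ref{S:prelim} collects background and four lemmas on Galois images and on curves in a product. Theorems \ref{T:main} and \ref{T:cond} are proved in Sections \ref{S:proof} and \ref{S:cond}.

\section{Preliminaries}\label{S:prelim}

Heights are absolute and logarithmic, and degrees of points are taken over $\Q$. The constants implied by $\ll$ are absolute and effective. The symbols $O(1)$ and $o(1)$ and the words ``large height'' refer to a point whose height tends to infinity on a fixed curve. They may depend on the curve and on other fixed data, always effectively. Indeed, our curves, their Jacobians, and the maps between them can be given by explicit equations. The error terms then come from the height machine, Tate's limit construction of canonical metrics, and the implicit function theorem, all of which are effective; see \cite[Chapters 2 and 9]{BG} for the first two.

\subsection{Modular curves}
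Call a prime $\ell$ \emph{eligible} if $\ell>100$ and $\ell\equiv5\pmod 8$. Then $-1$ is a square modulo $\ell$ and $-2$ is not. Let $N>1$ be a product of distinct eligible primes. We write $Y_N$ for the compactified coarse moduli space of pairs $(E,\pm\varphi)$, where $\varphi\in\operatorname{End}(E[N])$ and $\varphi^2=-2$. It is a geometrically connected curve over $\Q$, smooth over $\Z[1/N]$ \cite[VI.6.7]{DR}. It is the quotient of $X_{\rm ns}(N)$ by an involution, and $Y_\ell=X_{\rm ns}^+(\ell)$. The group
\[ G=\{u\in\Z/N\Z:u^2=1\}/\{\pm1\} \]
acts on $Y_N$ over $\Q$ by $\varphi\mapsto u\varphi$. The action is free away from $j=0,1728,\infty$. If $N$ has $\nu$ prime factors, then $|G|=2^{\nu-1}$.

Throughout, $Y$ denotes either a curve $Y_N$, or a curve $X_0(N)$ with $N$ an eligible prime; in the second case we let $G$ be trivial. Let $g\ge2$ be its genus and $J$ its Jacobian. Let $\T\subseteq\operatorname{End}(J)\otimes\Q$ be generated by the Hecke operators $T_p$ with $p\nmid N$.

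The Jacobian of $X_{\rm ns}(N)$ is Hecke-equivariantly isogenous to $\prod_{M\mid N}J_0(M^2)^{\rm new}$ \cite[Theorem 3.8]{DLM}. So in both cases $H^0(Y_\C,\Omega^1)$ has a basis of eigenforms $f$ with distinct systems of eigenvalues $a_p(f)$, each that of a newform with trivial character and level dividing $N^2$. Thus $\T\otimes\R=\R^g$, and $G$ acts on each $f$ through a character $\chi_f$. For $T\in\T\otimes\R$, we write $t_f$ for its eigenvalues and put $\tau(T)=\sum_ft_f^2$. No $f$ has CM, since every quadratic Dirichlet character unramified at the primes not dividing $N$ is even.

\subsection{Heights}
Let $\xi\in\operatorname{Pic}(Y)\otimes\Q$ be the class of a cusp. By the Manin--Drinfeld theorem, it does not depend on the cusp. We identify $x\in Y(\Qbar)$ with the class of $x-\xi$ in $J(\Qbar)\otimes\R$. We give this space the N\'eron--Tate pairing for which $|\cdot|^2$ is the canonical height of twice the theta divisor. The Hecke eigenspaces are orthogonal, and we write $x=\sum_fx_f$ accordingly. Put $h(x)=|x|^2/g$.

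We use integrable adelic $\Q$-line bundles as in \cite{YZ}. For $T\in\T$, pulling back canonically metrized bundles from $J\times J$ and $J$ gives a bundle $\ov B_T$ on $Y\times Y$ and nef bundles $\ov M_T$ and $\ov\Theta$ on $Y$. Their height functions are
\[ \langle Tx,y\rangle,\qquad |Tx|^2,\qquad |x|^2. \]
We have $\deg M_T=2\tau(T)$ and $\deg\Theta=2g$. The class $B_T$ has degree $0$ on all fibers of the two projections $p_1,p_2$. If a correspondence $\Gamma$ acts on each $f$ by a scalar $\gamma_f$, then the Lefschetz formula gives
\begin{equation}\label{E:lef}
B_T^2=-2\tau(T),\qquad B_T\cdot\Gamma=2\sum_ft_f\gamma_f.
\end{equation}
On a curve, heights are asymptotically proportional to degrees. Hence, with $\omega$ the canonical class,
\begin{equation}\label{E:quasi}
|x_f|^2=(1+o(1))h(x),\qquad h_\xi(x)=(\tfrac12+o(1))h(x),\qquad h_\omega(x)=(g-1+o(1))h(x).
\end{equation}

We need two more standard facts about canonical metrics. The first is
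\begin{equation}\label{E:deligne}
p_1^*\ov M_T\cdot\ov B_T^{\,2}=-\ov M_T^{\,2}.
\end{equation}
To see this, let $\ov F$ be the Deligne self-pairing \cite[Theorem 4.1.3]{YZ} of the Poincar\'e bundle along $J\times Y\to J$. Then $[2]^*\ov F=4\ov F$, and $\ov F$ has height function $-|\cdot|^2$ by the Faltings--Hriljac theorem. So $-\ov F$ is the canonically metrized bundle with height $|\cdot|^2$. Now \eqref{E:deligne} follows from base change and the projection formula.

The second is \emph{flatness on discs}. If $U,U'$ are open discs in $Y^{\rm an}_{\C_p}$, then $\ov B_T$ has a generator of constant norm on $U\times U'$, as do $\ov M_T$ and $\ov\Theta$ on $U$. Indeed, $U$ lies in the residue disc of a smooth point of some semistable model, so it maps into a coset of the kernel of reduction of $J$. On such a coset, a canonical metric is a constant multiple of a model metric \cite[Chapter 11, Theorem 5.1]{Lang}, and the model is trivial near a closed point.

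\subsection{Galois images}
We first recall a consequence of \cite[\S\S1.9--1.12]{Serre72}. Let $E$ be defined over a field of degree at most $n$, let $\ell>6n$, and let $v\mid\ell$. Then
\begin{equation}\label{E:inertia}
\rho_{E,\ell}(I_v)\text{ contains an element of projective order at least }(\ell-1)/6n,
\end{equation}
where $I_v$ is the inertia group. To check this, pass to a local field of absolute ramification index $e\le6n$ over which $E$ is semistable. If the reduction is ordinary or multiplicative, the characters of inertia are $1$ and the cyclotomic character, so the element can even be taken with eigenvalues in $\F_\ell$. If it is supersingular, consider the Newton polygon of multiplication by $\ell$. With one slope, inertia acts through the $e$th power of a fundamental character of level $2$. With two slopes, some torsion point has valuation $e_1/(\ell^2-\ell)$ with $0<e_1<e$, so the image of inertia has order divisible by $\ell$.

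\begin{lemma}\label{L:lift}
Let $[K:\Q]\le d$ and $r(K)\le r$, and let $E/K$ be non-CM. Let $S$ be a finite set of more than $\log_2d$ eligible primes, all larger than $30d+1$ and none surjective for $E$. Then one of the following holds.
\begin{enumerate}
\item For some $\ell\in S$, the curve $X_0(\ell)$ has a point of degree at most $2d$ above $j(E)$.
\item There is a product $N$ of all but at most $\log_2d$ of the primes in $S$ such that, above $j(E)$, each $Y_\ell$ with $\ell\mid N$ has a point of degree at most $d$, and $Y_N$ has a point of degree at most $2^rd$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $K\cap\Q(\mu_{\ell^\infty})$ are linearly disjoint, so at most $\log_2d$ of them differ from $\Q$. Remove the corresponding primes from $S$, and let $N$ be the product of the rest. For $\ell\mid N$, the image of $\rho_{E,\ell}$ does not contain $\SL_2(\F_\ell)$, by \cite[IV, \S3.4]{Serre68}. By \eqref{E:inertia}, its projective image is not $A_4$, $S_4$, or $A_5$. If it lies in a Borel subgroup or in the normalizer of a split Cartan subgroup, then (1) holds.

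We may therefore assume that it lies in the normalizer of a nonsplit Cartan subgroup for every $\ell\mid N$. This Cartan subgroup contains a square root $\varphi_\ell$ of $-2$, on which Galois acts through a character $\varepsilon_\ell$ with values $\pm1$. We claim that $\varepsilon_\ell\varepsilon_{\ell'}$ is unramified at every place of $K$, for all $\ell,\ell'\mid N$.

Complex conjugation has eigenvalues $1$ and $-1$, so both characters are $-1$ on it. Next let $v\nmid\ell$ be finite. By the theory of potentially good reduction and of the Tate curve, an element of $I_v$ has determinant $1$, and its trace is an integer in $[-2,2]$ independent of $\ell$. Elements of the normalizer outside the Cartan subgroup have trace $0$. Conversely, an element with trace $0$ and determinant $1$ has distinct eigenvalues in $\F_\ell$, so it is outside the Cartan subgroup. Hence $\varepsilon_\ell=\varepsilon_{\ell'}$ on $I_v$ when $v\nmid\ell\ell'$.

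Finally let $v\mid\ell$ and $\ell'\ne\ell$. The group $\rho_{E,\ell}(I_v)$ has order prime to $\ell$, so it is cyclic. By \eqref{E:inertia} its generator has projective order greater than $2$, so $\varepsilon_\ell$ is trivial on $I_v$. Suppose that $\varepsilon_{\ell'}$ is not. By the previous paragraph, $E$ then has potentially good reduction with an automorphism of order $4$. This reduction is ordinary because $\ell\equiv1\pmod4$. Thus the image of $\rho_{E,\ell}$ has an element of projective order greater than $2$ with eigenvalues in $\F_\ell$, which is impossible. This proves the claim.

By class field theory, the characters $\varepsilon_\ell$ become equal over an extension of $K$ of degree at most $2^r$. The point $(E,\pm(\varphi_\ell)_{\ell})$ of $Y_N$ is defined over that extension.
\end{proof}

Call a non-CM $j$-invariant \emph{central} if every cyclic isogeny between two of its $\Gal(\Qbar/\Q)$-conjugates has squarefree degree. The argument for the next lemma is due to Elkies \cite{Elkies}.

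\begin{lemma}\label{L:central}
A non-CM curve $E/K$ is $K$-isogenous to a curve $E'$ with central $j$-invariant. Every surjective prime for $E'$ is surjective for $E$.
\end{lemma}

\begin{proof}
The $\Qbar$-isogeny class of $E$ is a restricted product of trees, one for each prime $p$. Distance in the tree for $p$ is the $p$-adic valuation of the degree of the cyclic isogeny. The stabilizer of the class in $\Gal(\Qbar/\Q)$ acts on each tree. The orbit of $E$ is finite, so it has a center, which is a stable vertex or edge. Take the vertex of the center nearest to $E$; for almost all $p$ it is $E$ itself.

These vertices define a curve $E'=E/W$, with $W$ cyclic, whose $j$-invariant is central and lies in $K$. As $E$ is non-CM, $W$ is determined by $j(E')$, so it is defined over $K$. If $\ell$ is surjective for $E'$, then $E'[\ell]$ is irreducible. Hence $\ell\nmid|W|$, and the two $\ell$-adic representations are isomorphic.
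\end{proof}

\subsection{Curves in a product}
Let $\Phi_m\subset\P^1\times\P^1$ be the curve of pairs of $j$-invariants linked by a cyclic $m$-isogeny. The following is a familiar monodromy argument; compare \cite{Edix}.

\begin{lemma}\label{L:mono}
Let $\Gamma\subset\P^1\times\P^1$ be an irreducible curve over $\Qbar$ that is neither a fiber nor one of the $\Phi_m$. One can compute $b(\Gamma)$ such that the preimage of $\Gamma$ in $Y\times Y$ is irreducible whenever all prime factors of $N$ exceed $b(\Gamma)$.
\end{lemma}

\begin{proof}
Over an open subset of $\Gamma$, the two coordinates define families of elliptic curves. Their projective monodromy group $\Lambda\subseteq\PSL_2(\Z)^2$ has computable generators, and both of its projections have finite index.

Some $(\lambda_1,\lambda_2)\in\Lambda$ has $(\operatorname{tr}\lambda_1)^2\ne(\operatorname{tr}\lambda_2)^2$. Otherwise, by Goursat's lemma, the Zariski closure of $\Lambda$ would be the graph of conjugation by an element of $\PGL_2(\Q)$. The two rational local systems would then be isomorphic over a finite cover. The homomorphisms between them would form a one-dimensional Hodge structure of weight $0$, by the theorem of the fixed part \cite[\S4.1]{Deligne}. So the families would be isogenous and $\Gamma$ would be some $\Phi_m$.

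We can find such an element by search. For $\ell$ beyond a computable bound, $\Lambda$ surjects onto each factor of $\PSL_2(\F_\ell)^2$, and the two squared traces differ modulo $\ell$. Automorphisms of $\PSL_2(\F_\ell)$ preserve squared traces, so $\Lambda$ surjects onto $\PSL_2(\F_\ell)^2$. By Goursat's lemma it then surjects onto $\prod_{\ell\mid N}\PSL_2(\F_\ell)^2$. This group is transitive on the general fiber of $Y\times Y\to\P^1\times\P^1$.
\end{proof}

We end this section with a variant of Vojta's form of Dyson's lemma \cite{Vojta89}.

\begin{lemma}\label{L:dyson}
Let $\mathcal D$ be an effective divisor on $Y_\C\times Y_\C$, of degree $d_1$ on the curves $Y\times\{y\}$ and degree $d_2$ on the curves $\{x\}\times Y$. Let $0<\alpha\le d_1$ and $0<\beta\le d_2$. Take $m$ points with distinct first coordinates and distinct second coordinates. Suppose that at each of them, in local parameters $t,u$ on the two factors, an equation of $\mathcal D$ involves only monomials $t^iu^k$ with $i/\alpha+k/\beta\ge1$. Then
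\[ \tfrac34m\alpha\beta\le\mathcal D^2+(2g-2+m)d_2^2. \]
\end{lemma}

\begin{proof}
Let $w_\nu$ be the order of vanishing at the $\nu$th point when $t,u$ have weights $1/\alpha,1/\beta$. Two germs $F_1,F_2$ without a common factor have intersection number at least $\alpha\beta\,w_\nu(F_1)w_\nu(F_2)$.

Let $C$ be an irreducible curve that is not a fiber, and let $c$ be its degree on $\{x\}\times Y$. Differentiating its local equations in the first variable gives a nonzero section of $(\mathcal O(C)\otimes p_1^*\omega)|_C$. Since $w_\nu(C)\le c/\beta$, we get
\[ C^2+(2g-2)c\ge\alpha\beta\sum_\nu w_\nu(C)\big(w_\nu(C)-1/\alpha\big)\ge\alpha\beta\sum_\nu w_\nu(C)^2-mc. \]
Write $\mathcal D=\mathcal D_0+\mathcal F$, where $\mathcal F$ consists of the fiber components. Summing over all pairs of components of $\mathcal D_0$ gives
\[ \mathcal D_0^2\ge\alpha\beta\sum_\nu w_\nu(\mathcal D_0)^2-(2g-2+m)d_2^2. \]
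A fiber contains at most one of the $m$ points, so $\mathcal D^2-\mathcal D_0^2\ge\mathcal D\cdot\mathcal F\ge\alpha\beta\sum_\nu w_\nu(\mathcal F)$. Finally, $w_\nu(\mathcal D_0)+w_\nu(\mathcal F)\ge1$ implies $w_\nu(\mathcal D_0)^2+w_\nu(\mathcal F)\ge3/4$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

In the first three subsections we take $Y=Y_N$ and prove the height inequality. It is important there that all losses are bounded by powers of $\log N$, since $|G|$ can be made larger than any such power. We then study traces, and finally assemble the proof.

\subsection{A Heegner point}
Let $E_0$ be the elliptic curve with CM by $\Z[\sqrt{-2}]$. Its $j$-invariant is $8000=2^6\cdot5^3=1728+2^7\cdot7^2$. Put
\[ z=(E_0,\pm\sqrt{-2})\in Y_N(\Q),\qquad t=j-8000. \]
The function $t$ is a local parameter at each $\sigma z$ with $\sigma\in G$.

We use Nekov\'a\v r's generalization \cite[Theorem 3.2]{Nek} of Kolyvagin's theorem, which allows CM points of arbitrary level. It implies the following. If $A$ is a simple quotient of $J$ without CM on which $z$ is nontorsion, then $A(\Q(\sqrt{-2}))\otimes\Q$ has dimension one over the Hecke field of $A$. Since no $f$ has CM, we obtain
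\begin{equation}\label{E:rankone}
z_f\ne0\quad\Longrightarrow\quad Q_f\in\R z_f\ \text{ for all }Q\in J(\Q)\otimes\R.
\end{equation}

\begin{lemma}\label{L:discs}
For every prime $p$, the map $j\colon Y_N\to\P^1$ splits completely over the disc $|t|_p<\varrho_p$ in $\P^1_{\C_p}$. Here $\varrho_p$ is an absolute constant in $(0,1]$ for $p\le7$, it is $p^{-p/(p+1)}$ for $p\mid N$, and it is $1$ otherwise. Moreover, for $\ell\mid N$, the Gauss point of the disc $|t|_\ell\le\varrho_\ell$ has only one preimage in $X_{\rm ns}(\ell)^{\rm an}_{\C_\ell}$.
\end{lemma}

\begin{proof}
Consider the family $y^2+xy=x^3-(36x+1)/(j-1728)$, whose discriminant is $j^2/(j-1728)^3$. It has good reduction over $|t|_p<1$ if $p>7$. If $p\le7$, it has good reduction over a fixed smaller disc after a change of coordinates, since $E_0$ has potentially good reduction. Torsion of order prime to $p$ is constant over these discs.

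It remains to study the $\ell$-torsion over $\C_\ell$ for $\ell\mid N$; the result is part of the known stable reduction of $X(\ell)$ \cite{BW}. Write $[\ell](X)=\sum c_iX^i$ with $c_i\in\Z_\ell[[t]]$ for multiplication by $\ell$ in the formal group. Then $c_1=\ell$, and $\ell\mid c_i$ when $\ell\nmid i$. The curve $E_0$ is supersingular at $\ell$ and the Hasse invariant has simple zeros. So $c_i\in(\ell,t)$ for $i<\ell^2$, the coefficient $c_\ell$ is a unit times $t$ modulo $\ell$, and $c_{\ell^2}$ is a unit. Let $\varpi^{\ell^2-1}=\ell$, and substitute $X=\varpi W$ and $t=\varpi^{\ell^2-\ell}s$. Then $\varpi^{-\ell^2}[\ell](X)$ reduces to
\[ W+e_1sW^\ell+e_2W^{\ell^2},\qquad e_1,e_2\in\F_\ell^\times. \]
This polynomial is separable for every $s$. So the $\ell$-torsion extends to a finite \'etale cover of the formal disc $|s|\le1$, and it splits over $|s|<1$.

After division by $W$, the polynomial is irreducible, being linear in $s$. Its Galois group over $\ov\F_\ell(s)$ is therefore an irreducible subgroup of $\SL_2(\F_\ell)$. The order of this group is divisible by $\ell$, since the affine line has no nontrivial tame \'etale covers. Hence it is all of $\SL_2(\F_\ell)$, which is transitive on the square roots of $-2$ in $M_2(\F_\ell)$.
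\end{proof}

For a character $\chi$ of $G$, let $z_\chi=\sum_{\chi_f=\chi}z_f$.

\begin{proposition}\label{P:heegner}
If $N$ exceeds an effective absolute constant, then $|z_\chi|^2\ge1/|G|$ for every $\chi\ne1$. In particular, $g\ge|G|-1$.
\end{proposition}

\begin{proof}
The divisor $\mathcal Z=\sum_\sigma\chi(\sigma)\,\sigma z$ has degree $0$ and represents $|G|z_\chi$. For each place $v$ of $\Q$, let $g_v$ be a N\'eron function of $\mathcal Z$. This is a function on $Y^{\rm an}_{\C_v}$ with Laplacian $\mathcal Z$, in the normalization where $-\log|F|_v$ has Laplacian $\operatorname{div}F$; see \cite{Thu} for finite $v$. The local decomposition of the height \cite[\S5]{Gross} reads
\[ |\mathcal Z|^2=-\sum_v\mathcal E_v,\qquad \mathcal E_v=\sum_\sigma\chi(\sigma)\lim_{x\to\sigma z}\big(g_v(x)+\chi(\sigma)\log|t(x)|_v\big). \]
We bound each $\mathcal E_v$ from above.

\emph{Primes $p\nmid N$.} The points $\sigma z$ are distinct modulo $p$. Indeed, suppose that an automorphism $\iota$ of the reduction of $E_0$ conjugates $\varphi=\sqrt{-2}$ to $u\varphi$ on the $N$-torsion. For each $\ell\mid N$, let $u_\ell=\pm1$ be congruent to $u$. The endomorphism $\iota\varphi\iota^{-1}-u_\ell\varphi$ has degree at most $8$ and kills the $\ell$-torsion, so it is zero. Hence all $u_\ell$ are equal.

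We may therefore take $g_p=-\chi(\sigma)\log|s_\sigma|_p$ on the residue disc of $\sigma z$, where $s_\sigma$ is an integral parameter at $\sigma z$, and $g_p=0$ elsewhere. Since $t$ is an integral power series in $s_\sigma$, we get $\mathcal E_p\le0$.

\emph{Primes $\ell\mid N$.} As $\chi\neq1$, we have $N\ne\ell$. The map $\pi\colon Y_N\to Y_{N/\ell}$ has degree $n=\ell(\ell-1)$, and its target has good reduction at $\ell$. By the previous case, the points $\sigma z$ map in pairs into $|G|/2$ distinct residue discs $U$. Each $U$ has coordinate $t$, and $\pi^{-1}(U)=U\times_{\P^1}X_{\rm ns}(\ell)$. Let $b_U\in\{0,\pm2\}$ be the sum of the two coefficients of $\mathcal Z$ above $U$.

By Lemma \ref{L:discs}, the component of $\{|t|<\varrho_\ell\}$ containing $\sigma z$ is a disc with coordinate $t$. Its boundary is the unique point $\zeta_U$ above the Gauss point of $\{|t|\le\varrho_\ell\}\subset U$. Let $g'$ be $\chi(\sigma)\log(\varrho_\ell/|t|)$ on these discs and $0$ elsewhere. Its Laplacian is $\mathcal Z-\sum b_U\zeta_U$. On $Y_{N/\ell}$, let $g''$ be $-b_U\log\max(|t|,\varrho_\ell)$ on each $U$ and $0$ elsewhere. Since $\sum b_U=0$, the Laplacian of $\pi^*g''$ is $n\sum b_U\zeta_U$. So we may take $g_\ell=g'+\pi^*g''/n$, and
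\[ \mathcal E_\ell=\Big(|G|-\frac1n\sum_Ub_U^2\Big)\log\varrho_\ell\le-|G|\Big(1-\frac2n\Big)\frac{\ell}{\ell+1}\log\ell\le-\frac{|G|}2\log\ell. \]

\emph{The infinite place.} Let $U_\sigma$ be the component of $\{|t|<1\}$ containing $\sigma z$. These discs are disjoint, and their hyperbolic metrics do not depend on $N$. Fix a smooth function $\psi(t)$, compactly supported in $|t|<1$ and equal to $1$ near $0$. Write
\[ g_\infty=u-\sum_\sigma\chi(\sigma)1_{U_\sigma}\psi(t)\log|t|, \]
where $u$ is smooth and normalized to have hyperbolic mean zero. The hyperbolic Laplacian $\Delta u$ is supported on the discs $U_\sigma$ and is $\ll1$. Selberg's bound $\lambda_1\ge3/16$ \cite{Selberg} gives $\|u\|_2^2\ll\|\Delta u\|_2^2\ll|G|$. The local elliptic estimate gives $|u(\sigma z)|\ll1+\|u\|_{L^2(U_\sigma)}$. By Cauchy--Schwarz, $\mathcal E_\infty=\sum\chi(\sigma)u(\sigma z)\ll|G|$.

Altogether $|\mathcal Z|^2\ge|G|(\frac12\log N-c)$ with $c$ absolute, and the proposition follows.
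\end{proof}

\subsection{An arithmetic self-intersection number}
As in \cite{AU}, we use the Rankin--Selberg method to bound an arithmetic intersection number. We need to do this for one eigenform at a time.

\begin{proposition}\label{P:self}
For every nonzero $T\in\T$, we have $\ov M_T^{\,2}\ll\tau(T)^2(\log N)^6/g$.
\end{proposition}

\begin{proof}
Let $\mu_f$ be the probability measure on $Y(\C)$ proportional to $if\wedge\bar f$. We first show that
\begin{equation}\label{E:mass}
\int\log^+|j|\,d\mu_f\ll(\log N)^6.
\end{equation}
Let $\Psi\,dx\,dy/y^2$ be the image of $\mu_f$ on $\SL_2(\Z)\backslash\mathbb H$, and put $m(y_0)=\int_{y_0}^\infty\int_0^1\Psi\,dx\,dy/y^2$. Let $\lambda(n)=a_n(f)/\sqrt n$ and
\[ S(X)=\sum_{(n,N)=1}\lambda(n)^2e^{-n/X}. \]
We claim that there are numbers $\beta(n_1)\ge0$ such that
\begin{equation}\label{E:unfold}
m(y_0)=\sum_{n_1\mid N^\infty}\beta(n_1)\,S\Big(\frac{N}{4\pi n_1y_0}\Big).
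\end{equation}
Indeed, up to a constant, $\Psi$ is the average over $\GL_2(\widehat\Z)$ of the squared absolute value of the adelic form attached to $f$. The Whittaker expansions of these translates are supported on $\frac1N\Z_{>0}$. Write $n=n_1n_2$ with $n_1\mid N^\infty$ and $(n_2,N)=1$. In Parseval's formula, the term of index $n/N$ is a product of three factors. The infinite place gives $(ny/N)^2e^{-4\pi ny/N}$. The primes not dividing $N$ give $\lambda(n_2)^2/n_2$. The average over $\prod_{\ell\mid N}\GL_2(\Z_\ell)$ gives a nonnegative number depending only on $n_1$. Integrating in $y$ yields \eqref{E:unfold}.

By Rankin--Selberg, $S(X)/X$ tends to $R_f=\operatorname{Res}_{s=1}\sum_{(n,N)=1}\lambda(n)^2n^{-s}$. As $f$ has no CM, we have the effective bound $L(1,\operatorname{Sym}^2f)\gg1/\log N$ of \cite{GHL}. Therefore
\[ R_f\gg L(1,\operatorname{Sym}^2f)\prod_{\ell\mid N}(1-1/\ell)^4\gg(\log N)^{-2}. \]
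An $\SL_2(\Z)$-orbit has $\ll1+1/y_0$ points in the strip $0\le x<1$, $y>y_0$ \cite[Lemma 2.10]{Iwa}. So $m(y_0)\ll1+1/y_0$. Letting $y_0\to0$ in \eqref{E:unfold} and using Fatou's lemma, we find
\[ N\sum\beta(n_1)/n_1\ll(\log N)^2. \]
Deligne's bound on $\lambda(n)$ gives $S(X)\ll X\log^3(2+X)$ for all $X>0$. Hence $m(y_0)\ll(\log N)^5/y_0$ for $y_0\ge1$. For $y_0\ge N$ we also have $m(y_0)\le m(N)e^{-4\pi(y_0-N)/N}$. Since $\log^+|j|\ll y$ on the standard fundamental domain, the integral in \eqref{E:mass} is $\ll1+\int_1^\infty m(y_0)\,dy_0\ll(\log N)^6$.

Now let $\ov H$ be the pullback under $j$ of $\mathcal O(1)$ with the metrics defining the Weil height. Then $\ov H^{\,2}=0$ and $\deg H\ge12(g-1)\ge g$. The cusps have height $0$ for $\ov M_T$, so the induction formula \cite{CLT} gives
\[ \ov M_T\cdot\ov H=\sum_v\int\log^+|j|_v\;c_1(\ov M_T)_v. \]
At a finite place, Tate uniformization shows that $\{|j|_v>1\}$ is a disjoint union of open discs. By flatness on discs it has measure zero. At infinity, $c_1(\ov M_T)=2\sum t_f^2\mu_f$. Thus $\ov M_T\cdot\ov H\ll\tau(T)(\log N)^6$.

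The arithmetic Hodge index theorem gives $(\ov M_T/\deg M_T-\ov H/\deg H)^2\le0$. Hence $\ov M_T^{\,2}\le4\tau(T)\,\ov M_T\cdot\ov H/\deg H$, which completes the proof.
\end{proof}

\subsection{An effective Vojta inequality}

\begin{proposition}\label{P:vojta}
There is an effective absolute constant $c_0$ with the following property. Let $0<\gamma\le1$ be rational, and suppose that
\begin{equation}\label{E:bigG}
|G|\ge c_0\gamma^{-4}(\log N)^7.
\end{equation}
Let $T\in\T$ satisfy $0<\tau(T)\le1$ and $|Tz|^2\le1/|G|$. Then the points $P\in Y_N(\Qbar)$ with
\[ \langle Tz,P\rangle\ge\gamma\sqrt{h(P)} \]
have height bounded effectively in terms of $N$, $T$, and $\gamma$.
\end{proposition}

\begin{proof}
Suppose that $h=h(P)$ is large. Write $\tau=\tau(T)$, and drop the subscript $T$ from $\ov M$ and $\ov B$. Let $\varrho_\infty=1/N$ and $R=\lceil\sum_v\log(1/\varrho_v)\rceil$, so that $1\le R\ll\log N$. Put
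\[ a=\Big\lceil\frac{4\sqrt h}{\gamma}\Big\rceil,\qquad\kappa=\frac{|G|\gamma^2}{100Rg},\qquad\theta=\frac{1+\kappa}g. \]
We take $c_0$ large enough that Proposition \ref{P:heegner} applies. Then $\kappa\le1$ and $\theta\le1$. Consider
\[ \ov L=a\,p_1^*\ov M-2\ov B+\frac\theta a\,p_2^*\ov\Theta. \]
Its degrees on the fibers are $d_1=2\tau a$ and $d_2=2(1+\kappa)/a$. By \eqref{E:lef}, $L^2=8\tau\kappa$.

\emph{Step 1: a small section.} Write $\ov L=\ov A-\ov A'$ with $\ov A'=\frac{1-\theta}{a}p_2^*\ov\Theta$. Both bundles are nef, since $\ov A$ is the pullback from $J$ with height $|aTx-y|^2/a$. Yuan's inequality (\cite{Yuan}, \cite[Theorem 5.2.2]{YZ}) says that the arithmetic volume of such a difference is at least
\[ \ov A^{\,3}-3\ov A^{\,2}\cdot\ov A'=\ov L^{\,3}-3\ov A\cdot(\ov A')^2=\ov L^{\,3}+O(1). \]
We expand $\ov L^{\,3}$ in powers of $a$. The coefficients of $a^3$ and $a^2$ vanish, because $\ov M$ comes from a curve and $B$ has degree $0$ on fibers. By \eqref{E:deligne},
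\[ \ov L^{\,3}=6a\theta g\,\ov M^{\,2}-12a\,\ov M^{\,2}+O(1)\ge-6a\,\ov M^{\,2}-O(1). \]
The error terms involve only finitely many intersection numbers of $p_1^*\ov M$, $\ov B$, and $p_2^*\ov\Theta$. These are bounded effectively by comparison with model metrics.

Multiplying the archimedean norm of $\ov A$ by $e^{-c}$, with $c\ge0$, increases Yuan's lower bound by $3cL^2=24c\tau\kappa$. The bound is thus positive for $c=a\ov M^{\,2}/(4\tau\kappa)+O(1)$. So for some $n\geq 1$ there is a nonzero section $s$ of $nL$ over $\Q$ with
\[ \sup\|s\|_p\le1\ \text{ for all }p,\qquad\sup\|s\|_\infty\le e^{nc}. \]
By Proposition \ref{P:self}, we have $\ov M^{\,2}/(\tau\kappa)\ll(\log N)^7/(|G|\gamma^2)$. For $c_0$ large, \eqref{E:bigG} therefore gives $c\le a\gamma^2/64+O(1)$.

\emph{Step 2: vanishing.} Fix $\sigma\in G$. It acts isometrically and commutes with $T$, and we may assume $|Tz|^2\le\gamma^2/32$. Hence
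\begin{equation}\label{E:neg}
-h_{\ov L}(\sigma z,\sigma P)=2\langle Tz,P\rangle-a|Tz|^2-\frac{(1+\kappa)h}a\ge\frac{11}8\gamma\sqrt h-O(1).
\end{equation}
Expand $s$ at $(\sigma z,\sigma P)$ in $t$ and a local parameter $u$. Among the monomials $t^iu^k$ that occur, choose one minimizing $iR+kgh$. Its coefficient is a well-defined nonzero element $s_{ik}$ of the fiber of $nL+i\,p_1^*\omega+k\,p_2^*\omega$, and it is algebraic. We measure it by declaring $\|dt\|_v=1$ on the first factor and using a fixed model metric on $\omega$ on the second.

By the implicit function theorem, there are computable constants $r_v>0$, almost all equal to $1$, with the following property. Every point of $Y(\C_v)$ is the center of an embedded open unit disc whose coordinate $u$ has $\|du\|_v\le1/r_v$ at the center. At infinity we take these discs from a compact family. At each place of $\Q(P)$, we apply Cauchy's inequality on the product of the disc $|t|_v<\varrho_v$ around $\sigma z$ and such a disc around $\sigma P$.

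At finite places, $\ov L$ has a generator of constant norm on this product, by flatness on discs. At infinity, $\ov B$ and $\ov\Theta$ have generators whose log-norms vary by $O(1)$. For $\ov M$ we need more care. Each $\mu_f$ has total mass $1$, so the mean value inequality shows that its density with respect to $i\,dt\wedge d\bar t$ is $\ll1$ on $|t|\le1$. Solving Poisson's equation, we see that $\ov M$ has a generator on $|t|<1/N$ whose log-norm varies by $\ll N^{-2}$. For $c_0$ large, this variation is at most $\gamma^2/64$.

The product formula for $s_{ik}$ now gives
\[ -n\,h_{\ov L}(\sigma z,\sigma P)-k\,h_\omega(\sigma P)\le n\Big(\frac{a\gamma^2}{32}+O(1)\Big)+iR+k\,O(1). \]
By \eqref{E:quasi} and \eqref{E:neg}, it follows for large $h$ that
\[ iR+kgh\ge n\gamma\sqrt h. \]

\emph{Step 3: the zero estimate.} As $h$ is large, $j(P)\ne0,1728,\infty$, so the points $\sigma P$ are distinct. By Step 2, Lemma \ref{L:dyson} applies to $\operatorname{div}s$ and the $|G|$ points $(\sigma z,\sigma P)$, with
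\[ \alpha=\frac{n\tau\gamma\sqrt h}R\le nd_1,\qquad\beta=\frac{n\gamma}{2g\sqrt h}\le nd_2. \]
Dividing its conclusion by $n^2$, we obtain
\[ \frac38\cdot\frac{|G|\tau\gamma^2}{Rg}\le8\tau\kappa+O(1/h)=\frac2{25}\cdot\frac{|G|\tau\gamma^2}{Rg}+O(1/h). \]
This is false for large $h$.
\end{proof}

\subsection{Traces}
Let $Y$ again be either $Y_N$ or $X_0(N)$. We must show that the conjugates of a point of bounded degree cancel in few eigenspaces. Fix an integer $D\geq 2$, and put
\[ \eta=\frac{9^{-D}}{4D^2},\qquad n_0=\frac{4D^2}{\eta^2}. \]
For Galois-conjugate points $x,y\in Y(\Qbar)$ of large height, define $\cor_f(x,y)=\langle x_f,y_f\rangle/h(x)$. By \eqref{E:quasi}, its absolute value is at most $1+o(1)$. The next lemma is in the spirit of Mumford's gap principle.

\begin{lemma}\label{L:generic}
One can compute a curve $Z_Y\subset\P^1\times\P^1$ over $\Q$ with the following property. If $x,y$ are conjugate points of large height and $(j(x),j(y))\notin Z_Y$, then $\cor_f(x,y)<-\eta$ for at most $4/\eta^2$ forms $f$.
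\end{lemma}

\begin{proof}
Let $\Sigma$ be a set of $s\ge1$ forms. Choose a rational number $\lambda$ with $\sqrt s<\lambda<\frac32\sqrt s$. Choose $T\in\T$ with $\tau(T)<\lambda^2$ and $\sum_f|t_f-1_\Sigma(f)|<1/4$. The class $\lambda(p_1^*\xi+p_2^*\xi)+B_T$ has positive degree on fibers and self-intersection $2\lambda^2-2\tau(T)>0$. By Riemann--Roch, some multiple is the class of an effective divisor, which we can find by search.

Off this divisor, the corresponding height is bounded below. By \eqref{E:quasi}, this gives $\sum_{f\in\Sigma}\cor_f(x,y)\ge-2\sqrt s$. Let $Z_Y$ be the union of the images of these divisors for all $\Sigma$. Taking $\Sigma=\{f:\cor_f(x,y)<-\eta\}$ gives $\eta s\le2\sqrt s$.
\end{proof}

Let $Z_0$ be the union of the curves $\Phi_m$ for the finitely many squarefree $m\ge1$ such that $\prod_{p\mid m}\frac{2\sqrt p}{p+1}>\eta$. Let $Z\supseteq Z_0$ be a curve over $\Q$. We say that $Y$ is \emph{adapted} to $Z$ if every prime factor of $N$ exceeds the following numbers: $1/\eta$, each $m$ with $\Phi_m\subseteq Z$, and $b(\Gamma)$ for each other geometric component $\Gamma$ of $Z$ that is not a fiber.

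\begin{proposition}\label{P:trace}
Let $Y$ be adapted to $Z$. Let $P\in Y(\Qbar)$ have degree at most $D$ and large height, and suppose that $j(P)$ is central. Assume that $(j(P),j')\notin Z_Y\setminus Z$ for every conjugate $j'$ of $j(P)$. Let $Q\in J(\Q)\otimes\R$ be the sum of the conjugates of $P$. Then there is a subgroup $G_1\subseteq G$ of order at most $2^{D^2}$ such that
\begin{equation}\label{E:trace}
|Q_f|^2\ge\tfrac12\,9^{-D}h(P)
\end{equation}
for all but at most $n_0$ of the forms $f$ with $\chi_f$ trivial on $G_1$.
\end{proposition}

\begin{proof}
Let $P_1,\dots,P_n$ be the conjugates of $P$, with underlying curves $E_i$ and $j$-invariants $j_i$. Write $i\sim k$ if some isogeny $E_i\to E_k$ of degree prime to $N$ carries the level structure of $P_i$ to that of $\sigma_{ik}P_k$ for some $\sigma_{ik}\in G$. This is an equivalence relation. We may take the isogeny to be cyclic, and then its degree $m_{ik}$ is squarefree by centrality. Let $G_1$ be generated by the $\sigma_{ik}$. For $f$ with $\chi_f$ trivial on $G_1$, put
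\[ e_{ik}=\prod_{p\mid m_{ik}}\frac{a_p(f)}{p+1}\ \text{ if }i\sim k,\qquad e_{ik}=0\ \text{ otherwise}. \]
We claim that for each pair $(i,k)$, all but at most $4/\eta^2$ of these $f$ satisfy
\begin{equation}\label{E:claim}
\cor_f(P_i,P_k)\ge e_{ik}-2\eta.
\end{equation}

Suppose first that $(j_i,j_k)$ lies on no $\Phi_m\subseteq Z$. Then $e_{ik}\le\eta$ by the definition of $Z_0$. If $(j_i,j_k)\notin Z$, then $(j_i,j_k)\notin Z_Y$, and Lemma \ref{L:generic} gives \eqref{E:claim}. Otherwise $(j_i,j_k)$ lies on a component $\Gamma$ of $Z$, which is not a fiber because the height is large. By Lemma \ref{L:mono}, the preimage of $\Gamma$ in $Y\times Y$ is irreducible. Its class is a multiple of a pullback from $\P^1\times\P^1$, so every $B_T$ has degree $0$ on it. Hence $\cor_f(P_i,P_k)=o(1)$ for all $f$, and \eqref{E:claim} holds.

Suppose next that $(j_i,j_k)\in\Phi_m\subseteq Z$. Then $m$ is squarefree and prime to $N$. If $i\sim k$, then $(P_i,P_k)$ lies on the irreducible correspondence $\sigma_{ik}T_m$, of degree $\psi(m)=\prod_{p\mid m}(p+1)$. Comparing degrees on this curve by \eqref{E:lef} gives $\cor_f(P_i,P_k)=e_{ik}+o(1)$.

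When $Y=Y_N$, we necessarily have $i\sim k$ in this case. Indeed, $P_i$ and $P_k$ are defined over a common field of degree at most $D^2$, over which the $m$-isogeny is Galois-equivariant up to sign. For each $\ell\mid N$ we thus get two Cartan subgroups of $\operatorname{Aut}(E_i[\ell])$ normalized by Galois. By \eqref{E:inertia}, the Galois image has an element of projective order greater than $2$. It lies in both subgroups, so they coincide.

When $Y=X_0(N)$ and $i\not\sim k$, the point $(P_i,P_k)$ lies on the curve residual to $T_m$ in the preimage of $\Phi_m$. This curve is irreducible, since $\SL_2(\F_N)$ is doubly transitive on $\P^1(\F_N)$. It has degree $N\psi(m)$ over $Y$ and acts on $f$ by $-a_m(f)$. So $\cor_f(P_i,P_k)\ge-1/N+o(1)\ge-2\eta$. This proves \eqref{E:claim}.

We now show that the sum of the $e_{ik}$ over any one equivalence class is at least $9^{-D}$. Let $p$ divide some $m_{ik}$ in the class. The curves of the class occupy exactly two vertices of the isogeny tree for $p$, since their mutual distances are at most $1$. Attach to these vertices two unit vectors in $\R^2$ with inner product $a_p(f)/(p+1)$. Taking tensor products over $p$, we get unit vectors $v_i$ with $\langle v_i,v_k\rangle=e_{ik}$.

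Fix $i$, and choose at most $D$ of these primes so that each $m_{ik}>1$ is divisible by one of them. At each chosen prime, replace the factor of $v_i$ by a unit vector orthogonal to the other of the two vectors. Since $a_p(f)^2/(p+1)^2\le8/9$, the new factor can be chosen to have inner product at least $1/3$ with the old one. The result is a unit vector $w$ with $\langle w,v_k\rangle=0$ if $m_{ik}>1$ and $\langle w,v_k\rangle\ge3^{-D}$ if $m_{ik}=1$. Hence $\|\sum_kv_k\|^2\ge9^{-D}$, as required.

Summing \eqref{E:claim} over all pairs gives $|Q_f|^2/h(P)\ge9^{-D}-2\eta D^2=\frac129^{-D}$, with at most $n_0$ exceptions.
\end{proof}

\begin{proposition}\label{P:bound}
One can compute $c(D)$ with the following property. Suppose that $Y=X_0(N)$ with $N\ge c(D)$, or that $Y=Y_N$ with $|G|\ge c(D)(\log N)^7$. Let $Y$ be adapted to $Z$. Let $P\in Y(\Qbar)$ have degree at most $D$ and central $j$-invariant, with $(j(P),j')\notin Z_Y\setminus Z$ for all conjugates $j'$ of $j(P)$. Then $h(P)$ is bounded effectively in terms of $D$, $Y$, and $Z$.
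\end{proposition}

\begin{proof}
We may assume that $h(P)$ is large enough for Proposition \ref{P:trace}.

Let $Y=X_0(N)$. The winding quotient of $J$ has finitely many rational points, and its dimension tends to infinity effectively with $N$ \cite[Propositions 1 and 3]{Merel}. So for $c(D)$ large, $Q_f=0$ for more than $n_0$ forms. This contradicts Proposition \ref{P:trace}.

Let $Y=Y_N$. Put $A=2^{D^2}$ and $\gamma=3^{-D}/(8AD)$. Let $\mathcal X$ be the set of characters $\chi\ne1$ of $G/G_1$ such that \eqref{E:trace} holds for every $f$ with $\chi_f=\chi$. For $c(D)$ large, Proposition \ref{P:heegner} applies, \eqref{E:bigG} holds, and
\[ m:=|\mathcal X|\ge|G|/A-n_0-1\ge|G|/A^2. \]
Define $T\in\T\otimes\R$ by $t_f=0$ if $\chi_f\notin\mathcal X$, and otherwise by
\[ t_f=\pm\frac{|z_f|}{2Am\,|z_{\chi_f}|^2},\qquad\text{with the sign of }\langle z_f,Q_f\rangle. \]
By Proposition \ref{P:heegner},
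\[ \tau(T)=\frac1{4A^2m^2}\sum_{\chi\in\mathcal X}\frac1{|z_\chi|^2}\le\frac14,\qquad|Tz|^2\le\frac1{4A^2m}\le\frac1{4|G|}. \]
As $z$ is rational, $\langle Tz,P\rangle=\langle Tz,Q\rangle/\deg P$. By \eqref{E:rankone} and \eqref{E:trace},
\[ \langle Tz,P\rangle\ge\frac1D\sum_f|t_f|\,|z_f|\,|Q_f|\ge\frac{3^{-D}}{2AD}\sqrt{h(P)/2}\ge2\gamma\sqrt{h(P)}. \]

The operator $T$ is real and depends on $P$, but it lies in a fixed ball. If all eigenvalues of $T-T'$ have absolute value at most $\epsilon$, then $|(T-T')z|\le\epsilon|z|$ and $|\langle(T-T')z,P\rangle|\le\epsilon|z|\sqrt{g\,h(P)}$. So we can compute a finite subset of $\T$, independent of $P$, that contains an element $T'$ with
\[ 0<\tau(T')\le1,\qquad|T'z|^2\le1/|G|,\qquad\langle T'z,P\rangle\ge\gamma\sqrt{h(P)}. \]
Proposition \ref{P:vojta} now bounds $h(P)$.
\end{proof}

\subsection{Conclusion of the proof}\label{S:end}
It remains to avoid the curves $Z_Y$. We do this by using $d$ successive ranges of primes. Let $D=2^{r+1}d$. Starting from $Z_0$, we compute finite sets of primes $S_1,\dots,S_d$ and curves $Z_1\subseteq\dots\subseteq Z_d$ as follows.

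Given $Z_{s-1}$, let $S_s$ be the set of eligible primes in an interval $(x_0,x]$. Let $\mathcal Y_s$ consist of the curves $X_0(\ell)$ with $\ell\in S_s$, and the curves $Y_N$ with $N$ a product of all but at most $\log_2d$ primes of $S_s$. First choose $x_0\ge\max(b,30d+1,c(D))$ so large that all these curves are adapted to $Z_{s-1}$. For each $Y_N\in\mathcal Y_s$, we have $|G|\ge2^{|S_s|-1}/d$ and $\log N\le2x$. Since $|S_s|\sim x/(4\log x)$, we can then find $x$ such that $|S_s|>\log_2d$ and $|G|\ge c(D)(\log N)^7$ for all of them. Finally, put
\[ Z_s=Z_{s-1}\cup\bigcup_{Y\in\mathcal Y_s}Z_Y. \]
These data depend only on $d$, $r$, and $b$.

Now let $E/K$ be as in the theorem. By Lemma \ref{L:central}, we may assume that $j=j(E)$ is central. We are done if some prime of $S_1\cup\dots\cup S_d$ is surjective, so suppose that none is.

The pair $(j,j)$ lies on $Z_0$. For each of the at most $d-1$ other conjugates $j'$ of $j$, there is at most one $s$ with $(j,j')\in Z_s\setminus Z_{s-1}$. Hence there is an $s\in\{1,\dots,d\}$ for which $Z_s\setminus Z_{s-1}$ contains none of the pairs $(j,j')$. By Lemma \ref{L:lift}, some $Y\in\mathcal Y_s$ has a point $P$ of degree at most $D$ above $j$. Proposition \ref{P:bound}, with $Z=Z_{s-1}$, bounds $h(P)$. So the Weil height of $j$ is bounded effectively in terms of $d$, $r$, and $b$.

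By the theorem of Masser and W\"ustholz \cite{MW}, the image of $\rho_{E,\ell}$ contains $\SL_2(\F_\ell)$ as soon as $\ell$ exceeds an effective bound depending on $d$ and this height. Take the first $\lfloor\log_2d\rfloor+1$ primes larger than that bound, than $b$, and than $3$. For one of them, $K\cap\Q(\mu_{\ell^\infty})=\Q$. That prime is surjective by \cite[IV, \S3.4]{Serre68}. This proves Theorem \ref{T:main}. \qed

\section{Proof of Theorem \ref{T:cond}}\label{S:cond}

The class group entered only when we lifted points from the curves $Y_\ell$ to $Y_N$. Take $D=2d$. We show that, under the hypothesis of Theorem \ref{T:cond}, the conclusion of Proposition \ref{P:bound} also holds for $Y=Y_\ell$ once $\ell$ is large in terms of $D$. The argument of Section \ref{S:end} then applies with $\mathcal Y_s=\{X_0(\ell),Y_\ell:\ell\in S_s\}$, and $r$ plays no role.

Let $P$ be as in Proposition \ref{P:trace}, with conjugates $P_1,\dots,P_n$. Let $\Delta\subset Y\times Y$ be the diagonal. We have the standard inequality
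\[ \delta(P)\le\frac1n\sum_{i\ne k}h_\Delta(P_i,P_k)+O(1). \]
Indeed, let $p>D$ be a prime of good reduction. An inertia orbit of $e$ conjugates contributes $e-1$ to $v_p(\Delta_{\Q(P)})$. Its points are congruent modulo an element of valuation $1/e$, so its $e(e-1)$ ordered pairs contribute at least $(e-1)\log p$ to the sum. The remaining places contribute $O(1)$ to the discriminant, and the local heights there are bounded below.

The class of $\Delta$ is $p_1^*\xi+p_2^*\xi-B_1$. Put $c=9^{-D}/(2D)$. Since $G$ is trivial, Proposition \ref{P:trace} gives $|Q|^2/n\ge c(g-n_0)h(P)$. By \eqref{E:quasi}, for $P$ of large height,
\[ \delta(P)\le D\,h(P)+|P|^2-\frac{|Q|^2}n\le\big(D+g-c(g-n_0)\big)h(P). \]
If $\ell$, and hence $g$, is large in terms of $D$, the right side is at most $(1-c/2)h_\omega(P)$. The assumed inequality with $\epsilon=c/2$ then bounds $h_\omega(P)$ effectively. \qed

\begin{thebibliography}{99}

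\bibitem{AU} A. Abbes and E. Ullmo, \emph{Auto-intersection du dualisant relatif des courbes modulaires $X_0(N)$}, J. Reine Angew. Math. \textbf{484} (1997), 1--70.

\bibitem{Abr} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{Bom82} E. Bombieri, \emph{On the Thue--Siegel--Dyson theorem}, Acta Math. \textbf{148} (1982), 255--296.

\bibitem{Bom93} E. Bombieri, \emph{Effective Diophantine approximation on $\mathbf G_m$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{20} (1993), 61--89.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{BW} I. Bouw and S. Wewers, \emph{Stable reduction of modular curves}, Modular curves and abelian varieties, Progr. Math., vol. 224, Birkh\"auser, 2004, pp.~1--22.

\bibitem{CLT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

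\bibitem{Ann} \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, 2026, arXiv:2612.27652.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math., vol. 349, Springer, 1973, pp.~143--316.

\bibitem{DLF} N. Dogra and S. Le Fourn, \emph{Quadratic Chabauty for modular curves and modular forms of rank one}, Math. Ann. \textbf{380} (2021), 393--448.

\bibitem{DLM} V. Dose, G. Lido, and P. Mercuri, \emph{Automorphisms of Cartan modular curves of prime and composite level}, Algebra Number Theory \textbf{16} (2022), 1423--1461.

\bibitem{Edix} B. Edixhoven, \emph{Special points on the product of two modular curves}, Compositio Math. \textbf{114} (1998), 315--328.

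\bibitem{Elkies} N. Elkies, \emph{On elliptic $K$-curves}, Modular curves and abelian varieties, Progr. Math., vol. 224, Birkh\"auser, 2004, pp.~81--91.

\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{GMR} T. Genao, J. Mayle, and J. Rouse, \emph{A uniform bound on the smallest surjective prime of an elliptic curve}, 2025, arXiv:2501.02345.

\bibitem{GHL} D. Goldfeld, J. Hoffstein, and D. Lieman, \emph{An effective zero-free region}, appendix to J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem{Gross} B. Gross, \emph{Local heights on curves}, Arithmetic geometry, Springer, 1986, pp.~327--339.

\bibitem{Iwa} H. Iwaniec, \emph{Spectral methods of automorphic forms}, second ed., Amer. Math. Soc., 2002.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

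\bibitem{LV} E. Larson and D. Vaintrob, \emph{On the surjectivity of Galois representations associated to elliptic curves over number fields}, Bull. Lond. Math. Soc. \textbf{46} (2014), 197--209.

\bibitem{MW} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. Lond. Math. Soc. \textbf{25} (1993), 247--254.

\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{Nek} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser., vol. 320, 2007, pp.~471--547.

\bibitem{Selberg} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math., vol. 8, Amer. Math. Soc., 1965, pp.~1--15.

\bibitem{Serre68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

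\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Thu} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, Ph.D. thesis, Universit\'e de Rennes 1, 2005.

\bibitem{Vojta89} P. Vojta, \emph{Dyson's lemma for products of two curves of arbitrary genus}, Invent. Math. \textbf{98} (1989), 107--113.

\bibitem{Vojta91} P. Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. (2) \textbf{133} (1991), 509--548.

\bibitem{YYZ} J. Yu, X. Yuan, and S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, 2026, arXiv:2602.01820.

\bibitem{Yuan} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

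\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\end{thebibliography}

\end{document}
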